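\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{notation}{Notations}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[An incomplete devil's staircase without invariant curves]{An incomplete devil's staircase for exact twist maps without invariant curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
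For every $\varepsilon>0$ we construct a $C^1$ exact twist map with no essential invariant curve whose rotation number $\alpha'(c)$ is irrational, and equal to $c$, on a set of cohomology classes of measure at least $1-\varepsilon$ in $[0,1]$. Its cantori cover a set of area at least $1-\varepsilon$. So, in the class $C^1$, the absence of invariant curves implies neither that the devil's staircase is complete nor that the cantori have zero area.

We first build a nearly integrable twist map for which a single interval lies in a gap of the Aubry--Mather set for most classes at once. We then raise the action on this interval, which places in it a flat piece of the singular dynamics $\Sigma_+$ of Du and Su.
\end{abstract}

\maketitle

\section{Introduction}

In the early 1980s, S. Aubry \cite{Aub83} studied how the mean spacing of a Frenkel--Kontorova chain depends on the applied tension. He found a devil's staircase, and he expected it to be complete when the chain is pinned.

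For an exact twist map, the tension is a cohomology class $c$ and the spacing is the rotation number $\alpha'(c)$, where $\alpha$ is Mather's function. By \cite{ALD83,Mat82,Mat90,Ban94},
\begin{itemize}
\item $\alpha'$ is continuous and non-decreasing, and takes each irrational value once;
\item each rational value is taken on a non-degenerate \emph{locking interval}, unless it is the rotation number of an invariant curve of periodic orbits;
\item each irrational value is the rotation number of a minimal invariant set of action-minimizing orbits, which is a curve or a Cantor set (a \emph{cantorus}).
\end{itemize}
The staircase is \emph{complete} if the locking intervals have full measure. It is incomplete when K.A.M. curves fill a positive area. We are concerned with the opposite situation.

\begin{question}
Suppose that an exact twist map has no essential invariant curve. Is its staircase complete? Do its cantori have zero total area?
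\end{question}

MacKay, Meiss and Percival \cite{MMP87} found numerically that the resonances fill the phase space when no invariant curve is left, and they proved that the \emph{hyperbolic} cantori have zero area. Shi and Xue \cite{SX26} recently proved Aubry's completeness conjecture when the set of minimal configurations is uniformly hyperbolic, and they proved incompleteness in the presence of K.A.M. curves. We show that without hyperbolicity both parts of the question have a negative answer, in the usual class of $C^1$ twist maps with $C^2$ generating functions.

Let $S$ be the generating function and put $S_c(x,y)=S(x,y)+c(x-y)$. A \emph{discrete weak K.A.M. solution} at class $c$ is a continuous $1$-periodic function $u$ with
\[
u(y)=\min_{x\in\R}\{u(x)+S_c(x,y)\}+\alpha(c)\qquad\text{for all }y\in\R .
\]
Du and Su \cite{DS24} associate with $u$ the \emph{optimal forward map}
\[
\Sigma_+(x)=\mathop{\arg\max}_{y\in\R}\{u(y)-S_c(x,y)\}.
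\]
They prove that it lifts a monotone circle map of rotation number $\alpha'(c)$, and that the values it takes on its flat pieces are exactly the singular points of $u$.

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are a $C^1$ exact twist map $f$ and a compact set $E\subset[0,1]\setminus\Q$ with $|E|\ge1-\varepsilon$ such that:
\begin{enumerate}
\item[(i)] $f$ has no essential invariant curve; in fact, there is one open interval on which $\Sigma_+$ is constant for every $c\in\R$ and every discrete weak K.A.M. solution at class $c$;
\item[(ii)] $\alpha'(c)=c$ for every $c\in E$;
\item[(iii)] the cantori of $f$ with rotation number in $E$ cover a subset of $\T\times[0,1]$ of area at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

Let $\beta$ be the convex conjugate of $\alpha$. The monotone functions $\alpha'$ and $\beta'$ are differentiable almost everywhere, and by (ii) both agree with the identity on $E$. This gives

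\begin{corollary}
For the map of Theorem~\ref{thm:main}, the locking intervals cover at most $\varepsilon$ of $[0,1]$, and $\alpha''=\beta''=1$ almost everywhere on $E$. In particular, neither $\alpha'$ nor $\beta'$ is a singular function.
\end{corollary}

In the classical families of circle maps with a flat piece, irrational rotation numbers occur only on a null set of parameters \cite{Boy85,Vee89}. Theorem~\ref{thm:main} shows that the family $\Sigma_+$ of \cite{DS24} can behave differently. Its rotation number can be read from any one orbit, so a flat piece lying in a gap of an invariant set leaves that number unchanged. The next theorem puts one interval in a gap for a large set of classes simultaneously.

\begin{theorem}\label{thm:denjoy}
For every $\varepsilon>0$ there are an exact twist map $f_0$ that is $\varepsilon$-close in $C^1$ to $(x,p)\mapsto(x+p,p)$, a compact set $E\subset[0,1]\setminus\Q$ with $|E|\ge1-\varepsilon$, and a non-empty open interval $R\subset\T$, such that:
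\begin{enumerate}
\item[(a)] for each $c\in E$, the map $f_0$ has an invariant graph $\Gamma_c$ of class $c$ and rotation number $c$;
\item[(b)] the minimal set $M_c$ of $\Gamma_c$ does not meet $R\times\R$, so $\Gamma_c$ is a Denjoy curve;
\item[(c)] the sets $M_c$, $c\in E$, cover a subset of $\T\times[0,1]$ of area at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

Raising the action on $R$ then turns these curves into cantori.

\begin{theorem}\label{thm:barrier}
Let $f_0,E,R$ be as in Theorem~\ref{thm:denjoy}, and let $S$ generate $f_0$. Let $W\in C^2(\T)$ be non-negative, not identically zero, and zero outside $R$. Then the twist map $f_W$ generated by $S(x,y)+W(x)$ has the following properties for every $c\in E$:
\begin{enumerate}
\item[(a)] $\alpha'(c)=c$, and $M_c$ is a cantorus of $f_W$;
\item[(b)] every discrete weak K.A.M. solution at class $c$ has infinitely many singular points modulo $1$;
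\item[(c)] no essential invariant curve of $f_W$ has its class in some neighborhood of $c$.
\end{enumerate}
\end{theorem}

Since $W$ may be $C^2$-small, incomplete staircases on intervals of classes free of invariant curves occur arbitrarily $C^1$-close to the integrable map.

The closest earlier examples concern one rotation number at a time. Herman \cite{Her83} constructed a twist map with a Denjoy invariant curve. Arnaud \cite{Arn11} and Avila and Fayad \cite{AF22} constructed non-differentiable irrational invariant curves. The preprint \cite{JF26} gives $C^1$ maps with an Aubry--Mather Cantor set of positive projected length. One such set has zero area and occupies one class, so it does not bear on the question above.

Our construction proceeds by successive conjugations, in the spirit of Anosov and Katok \cite{AK70}. At each step we correct a slowly varying Hamilton--Jacobi ansatz by subtracting its residual, an idea related to counterdiabatic driving \cite{Jar13}. Raising the action on a small interval, and making the generating function concave there, are classical ways of destroying invariant curves \cite{Mat84,Mat88}. What is new is the family of perturbations in Section~\ref{sec:compress}. They change the twist very little, leave most invariant curves intact, and concentrate an interval of each of these curves on a very small set of phases.

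\begin{remark}
Our maps are only shown to be $C^1$, and they are not of standard form. We do not settle the question for smoother maps or for the standard family.
\end{remark}

\subsection{Notations and Hypotheses}

\begin{notation}\
\begin{itemize}
\item $\T=\R/\Z$. We write $\langle x\rangle$ for the distance from $x$ to $\Z$, and $|A|$ for the Lebesgue measure of $A$. Subscripts $x,p,t,c$ denote partial derivatives when they are attached to a function of these variables.
\item The \emph{class} of the graph of $P:\T\to\R$ is $\int_\T P\,dx$. The set of points where $u$ is not differentiable is $\Sing(u)$.
\item $\varphi^t(x,p)=(x+tp,p)$ is the \emph{free flow}, with Hamiltonian $\frac12p^2$.
\item For a function $g(x,p,t)$ and $T>0$,
\[
\|g\|_T=\sup\max\big\{|g_{pp}|,\ T|g_{xp}|,\ T^2|g_{xx}|\big\}.
\]
\item $\chi:\R\to[0,1]$ is a fixed smooth even function, equal to $1$ on $[-1,1]$, supported in $(-2,2)$ and non-increasing on $[0,\infty)$.
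\item $C$ denotes an absolute constant which may change from line to line, while $C_1,C_2$ are fixed. The parameter $\eta>0$ is always smaller than a suitable absolute constant.
\end{itemize}
\end{notation}

\begin{hypothesis}
An \emph{exact twist map} is a $C^1$ exact symplectic diffeomorphism of $\T\times\R$, isotopic to the identity, with a lift $(x,p)\mapsto(y,p')$ for which $\partial y/\partial p$ lies between two positive constants. Its $C^2$ generating function is defined by $p=-\partial_1S(x,y)$ and $p'=\partial_2S(x,y)$.
\end{hypothesis}

We use two classical facts \cite{Her83,Ban88}. First, every essential invariant curve is a Lipschitz graph, with a Lipschitz constant controlled by the $C^1$ and twist bounds of the map (Birkhoff's theorem). Second, there is at most one such curve with a given irrational rotation number.

\subsection{Plan for this paper}

Section~\ref{sec:tools} recalls the properties of $\Sigma_+$ and introduces a class of perturbations of the free flow, called screens. Section~\ref{sec:compress} assembles two elementary screens into one whose compression rate far exceeds its size. Theorems~\ref{thm:main}, \ref{thm:denjoy} and \ref{thm:barrier} are proved in Section~\ref{sec:proofs}. The two elementary screens are constructed in Appendix~\ref{sec:appendix}.

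\section{Singular dynamics and invisible perturbations}\label{sec:tools}

\subsection{The optimal forward map}

A solution $u$ at class $c$ satisfies $u(y)-u(x)\le S_c(x,y)+\alpha(c)$ for all $x,y$. We call $(x,y)$ \emph{calibrated} if equality holds. In that case $y=\Sigma_+(x)$. A sequence of calibrated pairs is action-minimizing.

\begin{proposition}[{\cite[Theorem 1.1 and Section 3]{DS24}}]\label{prop:DS}
Let $u$ be a discrete weak K.A.M. solution at class $c$ of an exact twist map.
\begin{enumerate}
\item[(a)] $\Sigma_+$ is single-valued, continuous and non-decreasing. It lifts a circle map of degree one and of rotation number $\alpha'(c)$.
\item[(b)] Each fiber $\Sigma_+^{-1}(y)$ is a compact interval, which is non-degenerate if and only if $y\in\Sing(u)$. If $x$ is an endpoint of the fiber, or its only point, then $(x,y)$ is calibrated.
\item[(c)] $\Sigma_+(\Sing(u))\subset\Sing(u)$.
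\end{enumerate}
\end{proposition}

We also need the following standard fact.

\begin{lemma}\label{lem:graph}
Let the graph of $P$ be invariant and of class $c$, and let $h$ be the induced lift of a circle homeomorphism. Then $v(x)=\int_0^x(P-c)$ is a $C^1$ discrete weak K.A.M. solution at class $c$, and every pair $(x,h(x))$ is calibrated.
\end{lemma}

\begin{proof}
Put $A(x,y)=v(x)+S_c(x,y)-v(y)$. Then $\partial_2A(x,y)=\partial_2S(x,y)-\partial_2S(h^{-1}(y),y)$, which has the sign of $y-h(x)$. So $A(x,\cdot)$ is minimal at $h(x)$. Both partial derivatives of $A$ vanish on the Lipschitz graph of $h$, so this minimum does not depend on $x$. Since $h$ is onto, $v$ solves the weak K.A.M. equation.
\end{proof}

\subsection{Screens}

Until Section~\ref{sec:proofs} we work in the plane. For $g\in C_c^\infty(\R^3)$ put $g^\flat(x,p,t)=g(x+tp,p,t)$. Let $\Psi_t$ be the Hamiltonian isotopy of $g^\flat$ that is the identity for $t\ll0$. The orbits of $\frac12p^2+g$ are the curves $t\mapsto\varphi^t\Psi_t(z)$.

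\begin{definition}
Let $E$ be a finite union of non-degenerate closed intervals, possibly unbounded. Let $\psi:E\to\R$ be smooth, with $0<\psi'\le1$. The triple $(g,E,\psi)$ is a \emph{screen} if, for all $c\in E$ and $\theta\in\R$:
\begin{enumerate}
\item[(S1)] $\Psi_t(\theta,c)=(\theta,c)$ for $t\gg0$;
\item[(S2)] if $\Psi_0(\theta,c)=(x,p)$ and $|x|\le1$, then $p=\psi(c)$ and $\theta=\psi'(c)x$.
\end{enumerate}
We call $\psi$ its \emph{profile} and $\|g\|_1$ its \emph{error}. It has \emph{size at most} $K\ge1$ if $\supp g^\flat\subset\{|x|\le K,\ |t|\le K\}$. It \emph{acts in} an open interval $J$ if $\supp g\subset\{p\in J\}$.
\end{definition}

Thus the orbits arriving with momentum in $E$ leave as if there were no perturbation. Only those with phase $|\theta|\le\psi'(c)$ are above $[-1,1]$ at time $0$.

If the screen acts in $J$, then $\Psi_t$ preserves $\R\times J$ and fixes its complement pointwise. The curve $\Psi_0(\R\times\{c\})$ always meets $\{x=0\}$. Hence $\psi(E\cap J)\subset J$, and $\psi$ is the identity on $E\setminus J$.

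\begin{lemma}\label{lem:HJ}
Let $I$ be a non-degenerate closed interval. Suppose that $U(x,t,c)$ is smooth for $c\in I$, equals $cx-\frac12c^2t$ for large $|t|$, and solves
\[
U_t+\tfrac12U_x^2+g(x,U_x,t)=0 .
\]
Then \textup{(S1)} holds on $I$. If also $U(x,0,c)=\psi(c)x$ for $|x|\le1$, then \textup{(S2)} holds on $I$.
\end{lemma}

\begin{proof}
The orbit equal to $(\theta+tc,c)$ for $t\ll0$ stays on the invariant graph $p=U_x(x,t,c)$. Differentiating the equation in $c$ shows that $U_c$ is constant along it, so $U_c=\theta$. Now evaluate these two identities at $t\gg0$ and at $t=0$.
\end{proof}

\subsection{Operations on screens}

The first three operations are immediate.

\emph{Translation.} Replacing $g$ by $g(x-c_0t,p-c_0,t)$ translates $g^\flat$, $E$ and the values of $\psi$ by $c_0$ in the momentum. The size and all the quantities $\|g\|_T$ are unchanged.

\emph{Scaling.} For $a,b>0$ put $g_{a,b}(x,p,t)=b^2g(x/a,p/b,bt/a)$. This conjugates the isotopy by $(x,p)\mapsto(ax,bp)$ and multiplies time by $a/b$. We have
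\[
\|g_{a,b}\|_{a/b}=\|g\|_1 .
\]
Property (S1) holds on $bE$, and (S2) holds for $|x|\le a$ with profile $b\psi(c/b)$. If $a\ge1\ge b$, we get a screen of size at most $Ka/b$, with no larger error.

\emph{Sum.} Suppose that finitely many screens act in disjoint intervals $J_i$ and that $E_i\supset\R\setminus J_i$. Their sum is a screen on $\bigcap E_i$, with profile $\psi_i$ in $J_i$. Its size and error are the largest of theirs.

The fourth operation allows us to switch a perturbation off for a while.

\begin{lemma}[Pause]\label{lem:pause}
Let $\sigma:\R\to\R$ be smooth, with $0\le\sigma'\le3$ and $|\sigma(t)-t|\le T$. Put
\[
g^\sigma(x,p,t)=\sigma'(t)\,g\big(x+(\sigma(t)-t)p,\ p,\ \sigma(t)\big).
\]
Then the isotopy associated with $g^\sigma$ is $\Psi_{\sigma(t)}$, and $\|g^\sigma\|_T\le12\|g\|_T$.
\end{lemma}

\begin{proof}
The first claim follows from $(g^\sigma)^\flat(x,p,t)=\sigma'(t)g^\flat(x,p,\sigma(t))$. With $e=\sigma(t)-t$, the derivatives $g^\sigma_{pp}$, $g^\sigma_{xp}$, $g^\sigma_{xx}$ are $\sigma'$ times $g_{pp}+2eg_{xp}+e^2g_{xx}$, $g_{xp}+eg_{xx}$, $g_{xx}$ respectively. This gives the second claim.
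\end{proof}

\begin{lemma}[Nesting]\label{lem:nest}
Let $(g_1,E_1,\psi_1)$ and $(g_2,E_2,\psi_2)$ be screens of sizes at most $K_1$ and $K_2$. Let $E\subset E_1$ be a finite union of non-degenerate closed intervals with $\psi_1(E)\subset E_2$. Then there is a screen $(g,E,\psi_2\circ\psi_1)$ of size at most $2K_1K_2$, with
\[
\|g\|_1\le\max\{12\|g_1\|_1,\ \|g_2\|_1\}.
\]
It acts in every interval in which both screens act.
\end{lemma}

We call the first screen \emph{outer} and the second \emph{inner}. Only the error of the outer screen is multiplied.

\begin{proof}
Put $T=2K_2$ and $\hat g=(g_1)_{T,1}$. Choose $\sigma$ as in Lemma~\ref{lem:pause}, with $\sigma=0$ on $[-K_2,K_2]$ and $\sigma(t)=t$ for $|t|\ge T$. Set $g=\hat g^\sigma+g_2$. At each time at most one summand is non-zero, so the bounds follow from Lemma~\ref{lem:pause}.

Let $\hat\Psi_t$ and $\Psi^2_t$ be the isotopies of $\hat g$ and $g_2$. The isotopy of $g$ is $\hat\Psi_{\sigma(t)}$ for $t\le-K_2$, and $\Psi^2_t\circ\hat\Psi_0$ for $|t|\le K_2$. Take $c\in E$ and write $\hat\Psi_0(\theta,c)=(x',p')$.

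If $|x'|>K_2$, the inner isotopy fixes $(x',p')$. If $|x'|\le K_2$, then $p'=\psi_1(c)\in E_2$, and the inner isotopy brings $(x',p')$ back to itself at time $K_2$. In both cases the image of $(\theta,c)$ is $\hat\Psi_{\sigma(t)}(\theta,c)$ for $t\ge K_2$. This proves (S1).

If $\Psi_0^2(x',p')=(x,p)$ with $|x|\le1$, we must be in the second case. Then $\theta=\psi_1'(c)x'$, $x'=\psi_2'(p')x$ and $p=\psi_2(p')$, which is (S2).
\end{proof}

\section{Screens that compress most momenta}\label{sec:compress}

Throughout this section we put
\[
\Lambda(\eta)=\exp\exp(1/\eta).
\]
We want a screen with error $O(\eta)$ and with $\psi'\le1/\Lambda(\eta)$ for most momenta, whose size is only $\exp(\eta^{-C})$.

\subsection{Two elementary screens}

The first screen is a potential well that is switched on and off slowly. It compresses little, but it opens a gap in the range of the profile at the cost of very few momenta.

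\begin{lemma}[Well]\label{lem:well}
For $0<\mu\le\eta$ there is a screen with $E=\{|c|\ge\mu\}$ that acts in $(-3/\eta,3/\eta)$, has error at most $\eta$, and has size at most $\mu^{-C}$. Its profile is increasing on $E$ and satisfies
\[
\psi(c)=\operatorname{sgn}(c)\sqrt{1+c^2}\qquad\text{for }\mu\le|c|\le10 .
\]
\end{lemma}

The second screen compresses strongly for its size, but only a thin band of momenta that is far from the rest of $E$.

\begin{lemma}[Lens]\label{lem:lens}
There is an absolute constant $C_1\ge1$ with the following property. Let $\lambda\ge1/\eta$ and $\tau=\lambda^{-C_1}$. Then there is a screen with $E=[-\tau,\tau]\cup\{|c|\ge\frac12\}$ that acts in $(-\frac12,\frac12)$, has error at most $\eta$, and has size at most $(\eta^{-1}\log\lambda)^C$. Its profile is $\psi(c)=c/\lambda$ on $[-\tau,\tau]$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{sec:appendix}.

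\subsection{A thin band can be compressed at small cost}

\begin{lemma}\label{lem:chain}
Let $d=\eta^{C_1}$. There is a screen with $E=[-d,d]\cup\{|c|\ge\frac12\}$ that acts in $(-\frac12,\frac12)$, has error at most $12\eta$ and size at most $\exp(C\eta^{-2})$, and satisfies $\psi'\le1/\Lambda(\eta)$ on $[-d,d]$.
\end{lemma}

\begin{proof}
Put $\lambda_1=1/\eta$ and $\lambda_{i+1}=\lambda_i^{1+1/C_1}$. The profile of the lens with parameter $\lambda_i$ maps its band $\{|c|\le\lambda_i^{-C_1}\}$ onto the band of the lens with parameter $\lambda_{i+1}$.

Let $m$ be the first index with $\lambda_m\ge\Lambda(\eta)$. Then $m\le C/\eta$, and $\log\lambda_i\le2e^{1/\eta}$ for $i\le m$. So each of these $m$ lenses has size at most $\exp(C/\eta)$. Start from lens $m$, and use Lemma~\ref{lem:nest} to add the lenses $m-1,\dots,1$ successively as outer screens.
\end{proof}

\subsection{Two wells isolate a band}

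\begin{lemma}\label{lem:round}
There is a screen that acts in $(0,1)$, has error at most $12\eta$ and size at most $\exp(C\eta^{-2})$, and has the following properties. Its set $E$ contains $\R\setminus(0,1)$, and $E\cap[0,1]$ consists of three disjoint closed intervals $I_-<I_0<I_+$ with
\[
|I_\pm|\ge\tfrac13,\qquad |I_0|\ge\eta^C,\qquad |[0,1]\setminus E|\le\eta|I_0|,\qquad \psi'\le1/\Lambda(\eta)\ \text{ on }I_0 .
\]
\end{lemma}

\begin{proof}
Let $d=\eta^{C_1}$, $\mu=d^4$ and $p_1=\sqrt{1+d^2}$. Let $\psi_1$ be the profile of the well with parameter $\mu$. The translate of this well by $p_1$ has profile $\psi_2(p)=p_1+\psi_1(p-p_1)$.

The set of $c$ with $|c|\ge\mu$ and $|\psi_1(c)-p_1|\ge\mu$ is
\[
(-\infty,-\mu]\cup[\mu,d']\cup[d'',\infty),\qquad\text{where } d-3d^3\le d'<d<d''\le d+3d^3 .
\]
We locate the images of these three intervals under $\psi_2\circ\psi_1$.
\begin{itemize}
\item On the first, $\psi_1-p_1\le-2$, so $\psi_2\circ\psi_1\le p_1-\sqrt5\le-1$.
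\item On the second, $0<p_1-\psi_1\le d^2/2$, so $|\psi_2\circ\psi_1|=\big|p_1-\sqrt{1+(p_1-\psi_1)^2}\big|\le d^2$.
\item On the third, $\psi_2\circ\psi_1\ge p_1+1\ge2$.
\end{itemize}
All three images lie in the set $E$ of Lemma~\ref{lem:chain}, and the second lies in $[-d,d]$.

Take the screen of Lemma~\ref{lem:chain} as the inner one. Add the translated well, and then the first well, as outer screens. The result acts in $(-4/\eta,4/\eta)$, and its profile has slope at most $1/\Lambda(\eta)$ on $[\mu,d']$. This interval has length at least $d/2$, while the omitted momenta have measure at most $7d^3\le\eta d/2$. Finally, scale with $a=1$, $b=\eta/8$, and translate by $\frac12$.
\end{proof}

\subsection{Most momenta can be compressed}

\begin{proposition}\label{prop:screen}
There is an absolute constant $C_2\ge1$ such that the following holds with $K(\eta)=\exp(\eta^{-C_2})$. There is a screen $(g,E,\psi)$ that acts in $(0,1)$, has error at most $144\eta$, and has size at most $K(\eta)$. The set $E\subset(0,1)$ is a union of at most $K(\eta)$ closed intervals, and
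\[
|E|\ge1-2\eta,\qquad \psi'\le1/\Lambda(\eta)\ \text{ on }E .
\]
\end{proposition}

\begin{proof}
Let $K'$ bound the size in Lemma~\ref{lem:round}, and put $\nu=|I_0|$. We construct screens indexed by $j\ge1$. The $j$-th screen is defined on a disjoint union of closed subintervals of $[0,1]$ of two kinds: $2^j-1$ \emph{good} intervals, on which $\psi'\le1/\Lambda(\eta)$, and $2^j$ \emph{waiting} intervals of length at least $3^{-j}$. For $j=1$ we use Lemma~\ref{lem:round}, with $I_0$ good and $I_\pm$ waiting.

Given the $j$-th screen, place a copy of the screen of Lemma~\ref{lem:round} in each waiting interval $J$, by scaling with $a=1$, $b=|J|$ and translating. The sum of these copies has size at most $3^jK'$ and error at most $12\eta$. Its profile is the identity on the good intervals, and it maps the three new subintervals of each $J$ into $J$.

We can therefore nest this sum, as the outer screen, with the $j$-th screen. Since all profiles have slope at most $1$, the old good intervals stay good and the copies of $I_0$ become good. The copies of $I_\pm$ are the new waiting intervals. The error remains at most $144\eta$.

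Stop at $r=\lceil\nu^{-1}\log(1/\eta)\rceil\le\eta^{-C}$, and let $E$ be the union of the good intervals. The waiting intervals have total length at most $(1-\nu)^r\le\eta$. The momenta omitted along the way have measure at most $\eta|E|\le\eta$. The size and the number of intervals are both at most $(2\cdot3^rK')^r\le\exp(\eta^{-C_2})$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:denjoy} and \ref{thm:barrier}}\label{sec:proofs}

\subsection{Placing the screens on the annulus}

Fix a small $\delta>0$. For $n\ge0$ put $\eta_n=2^{-n}\delta$, $K_n=K(\eta_n)$ and $\Lambda_n=\Lambda(\eta_n)$. If $\delta$ is small enough, then
\begin{equation}\label{eq:KL}
\Lambda_n\ge K_{n+1}^{10},\qquad K_n\ge2^{n+12}/\eta_n\qquad\text{for all }n\ge0 .
\end{equation}
Set $T_0=1$ and $a_1=1/\Lambda_0$. For $n\ge1$ define
\[
D_n=32T_{n-1},\qquad T_n=2K_nD_n,\qquad X_n=K_na_n,\qquad b_n=\frac{a_n}{D_n},\qquad a_{n+1}=\frac{a_n}{\Lambda_n}.
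\]
The screens of generation $n$ will have space scale $a_n$, momentum scale $b_n$ and time scale $D_n$.

Since $T_na_{n+1}=(64K_n/\Lambda_n)\,T_{n-1}a_n$, induction gives $T_{n-1}a_n\le64K_{n-1}/\Lambda_{n-1}\le1$. Together with \eqref{eq:KL} and the definitions, this yields
\begin{equation}\label{eq:scales}
T_nX_n\le K_n^{-6},\qquad T_nb_n=2X_n,\qquad X_{n+1}\le\frac{X_n}5,\qquad b_{n+1}=\frac{b_n}{64K_n\Lambda_n}.
\end{equation}

Let $R=(-a_1,a_1)\subset\T$. Let $\mathcal M=\T\times\R\times\T$ be the extended phase space, with coordinates $(x,p,t)$. A \emph{free orbit} of momentum $c$ is a curve $t\mapsto(\theta+tc,c,t)$.

\begin{proposition}\label{prop:induction}
For $n\ge0$ there are a finite union $E_n$ of closed intervals, a function $G_n\in C^\infty(\mathcal M)$, a compact set $B_n\subset\mathcal M$ and a bijection $\Phi_n$ of $\mathcal M$, with $E_0=[0,1]$, $G_0=0$, $B_0=\emptyset$ and $\Phi_0=\mathrm{id}$, such that for $n\ge1$:
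\begin{enumerate}
\item[(P1)] $E_n\subset E_{n-1}$, $|E_{n-1}\setminus E_n|\le4\eta_n$, and $E_n$ contains no rational with denominator at most $T_n$;
\item[(P2)] $G_n-G_{n-1}$ is supported in $\{0<p<1\}$, and $\|G_n-G_{n-1}\|_1\le C\eta_n$;
\item[(P3)] $\supp G_n\subset B_n$ and $\Phi_n=\mathrm{id}$ outside $B_n$; moreover $\Phi_n$ preserves $t$, and at each time it is a Hamiltonian diffeomorphism of $\T\times\R$ supported in $\{0\le p\le1\}$;
\item[(P4)] $\Phi_n$ maps each free orbit of momentum $c\in E_n$ to an orbit of $\frac12p^2+G_n$ with mean speed $c$;
\item[(P5)] if $c\in E_n$ and the first coordinate of $\Phi_n(\theta,c,0)$ lies in $R$, then $\langle\theta\rangle\le a_{n+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Properties (P3)--(P5) also hold for $n=0$. Suppose that the generations before $n$ have been constructed as below.

\textbf{Step 1. Choice of tiles.} Fill each component of $E_{n-1}$, as far as possible, with consecutive closed intervals of length $b_n$, called tiles. For $n\ge2$ there are at most $K_{n-1}/b_{n-1}$ components. So by \eqref{eq:scales} the uncovered part has measure at most $1/\Lambda_{n-1}\le\eta_n$. The same bound holds for $n=1$.

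Put $Q_n=2^{n+3}T_n$. Keep a tile $J$ only if
\begin{equation}\label{eq:dioph}
\langle qc\rangle>4X_n\qquad\text{for all }c\in J\text{ and all integers }1\le q\le Q_n .
\end{equation}
On a discarded tile we have $\langle qc\rangle\le4X_n+Q_nb_n\le2^{n+5}X_n$ throughout, for some $q\le Q_n$. The discarded tiles therefore have total length at most $Q_n2^{n+6}X_n=2^{2n+9}T_nX_n\le\eta_n$.

For a kept tile $J$, define the box
\[
B_J=\{(x+tp,p,t):\ |x|\le X_n,\ p\in J,\ |t|\le T_n\}\subset\mathcal M .
\]
By \eqref{eq:dioph} this parametrization is injective, even on a slightly larger range of $x$ and $t$. Let $B_n$ be the union of $B_{n-1}$ and these boxes.

Take the screen of Proposition~\ref{prop:screen} with $\eta=\eta_n$. Scale it by $(a_n,b_n)$ and translate it so that it acts in the interior of $J$. Call the result $g_J$, its isotopy $\Psi^J_t$, and its set of momenta $E_J\subset\operatorname{int}J$. Then
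\[
\|g_J\|_{D_n}\le144\eta_n,\qquad \supp g_J^\flat\subset\{|x|\le X_n,\ |t|\le T_n/2\}.
\]
Let $E_n$ be the union of the sets $E_J$. It has at most $K_n/b_n$ components, and (P1) holds.

\textbf{Step 2. A new box meets the old ones at most half of the time.} Fix a kept tile $J$ and a point $c_0\in J$. For each $1\le j<n$, the tile $J$ lies in the interior of one tile $J_j$ of generation $j$. So $B_{J_j}$ is the only box of that generation which $B_J$ can meet.

Suppose that the point of $B_J$ with parameters $(x,p,t)$ lies in $B_{J_j}$. Then there is an integer $q$ with $|t-q|\le T_j$ and $\langle qp\rangle\le X_j+X_n$. As $|q|\le2T_n$, \eqref{eq:scales} gives
\[
\langle qc_0\rangle\le X_j+X_n+2T_nb_n=X_j+5X_n\le2X_j .
\]
Hence $t$ belongs to the closed set
\[
Z=\bigcup_{1\le j<n}\ \bigcup_{\substack{q\in\Z\\ \langle qc_0\rangle\le2X_j}}[q-T_j,\ q+T_j].
\]
By \eqref{eq:dioph} for $J_j$, two distinct integers occurring for the same $j$ differ by more than $Q_j$. So the part of $Z$ in any interval of length $D_n$ has measure at most
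\[
\sum_{1\le j<n}2T_j\Big(\frac{D_n}{Q_j}+2\Big)\le\frac{D_n}4+8T_{n-1}=\frac{D_n}2 .
\]
We can therefore choose a smooth function $\sigma$, depending on $J$, with
\[
0\le\sigma'\le3,\qquad\supp\sigma'\cap Z=\emptyset,\qquad\sigma(kD_n)=kD_n\ \text{ for all }k\in\Z .
\]
In particular, $|\sigma(t)-t|\le D_n$.

\textbf{Step 3. The new Hamiltonian and the new conjugacy.} The function $(g_J^\sigma)^\flat$ is supported in $\{|x|\le X_n,\ |t|<T_n\}$. So $g_J^\sigma$ descends to a smooth function on $\mathcal M$ supported in $B_J$. Let $\tilde g$ be the sum of these functions over the kept tiles, and put $G_n=G_{n-1}+\tilde g$. Lemma~\ref{lem:pause} gives (P2). Step 2 gives
\begin{equation}\label{eq:disjoint}
\supp\tilde g\cap B_{n-1}=\emptyset .
\end{equation}

Define $\Xi:\mathcal M\to\mathcal M$ to be the identity outside the new boxes, and on $B_J$ put
\[
\Xi(\varphi^tz,t)=\big(\varphi^t\Psi^J_{\sigma(t)}z,\ t\big),\qquad z\in[-X_n,X_n]\times J,\quad |t|\le T_n .
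\]
At each time in $\T$, the map $\Xi$ is a finite product of Hamiltonian diffeomorphisms supported in slices of the boxes. It preserves each slice. Thus $\Phi_n=\Phi_{n-1}\circ\Xi$ satisfies (P3).

\textbf{Step 4. Proof of (P4).} Let $\gamma$ be a free orbit of momentum $c\in E_J$. By (S1) and Lemma~\ref{lem:pause}, each passage of $\gamma$ through $B_J$ is mapped by $\Xi$ to an orbit segment of $\frac12p^2+\tilde g$ which agrees with $\gamma$ near both ends. So $\tilde\gamma=\Xi\circ\gamma$ is an orbit of $\frac12p^2+\tilde g$. Its momentum stays in $J\subset E_{n-1}$.

Fix a time $t_0$. If $\tilde\gamma(t_0)\notin B_{n-1}$, then $\Phi_{n-1}=\mathrm{id}$ and $G_{n-1}=0$ near this point. So $\Phi_n\circ\gamma=\tilde\gamma$ solves the equations of $\frac12p^2+G_n$ near $t_0$.

If $\tilde\gamma(t_0)\in B_{n-1}$, then $\tilde\gamma$ is free near $t_0$, by \eqref{eq:disjoint}. By induction, $\Phi_{n-1}\circ\tilde\gamma$ solves the equations of $\frac12p^2+G_{n-1}$ near $t_0$. At time $t_0$ this curve is in $\Phi_{n-1}(B_{n-1})=B_{n-1}$, near which $\tilde g$ vanishes. So it also solves the equations of $\frac12p^2+G_n$.

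The same argument applies in the universal cover, where $\Xi$ and $\Phi_{n-1}$ move points by a bounded amount. Hence the mean speed is $c$.

\textbf{Step 5. Proof of (P5).} Let $c\in E_J$, and suppose that $\Phi_n(\theta,c,0)$ lies above $R$. The point $\Xi(\theta,c,0)$ has momentum in $J\subset E_{n-1}$. By induction its first coordinate $x$ satisfies $\langle x\rangle\le a_n$. So it lies in the slice $t=0$ of $B_J$, on which $\Xi$ acts as $\Psi^J_{\sigma(0)}=\Psi_0^J$. The scaled form of (S2) gives $\langle\theta\rangle\le a_n/\Lambda_n=a_{n+1}$.
\end{proof}

\subsection{Denjoy curves filling a large area}

\begin{proof}[Proof of Theorem~\ref{thm:denjoy}]
The function $G_n-G_{n-1}$ vanishes outside $\{0<p<1\}$. Integrating in $p$, we see that (P2) bounds its whole $C^2$ norm in $(x,p)$ by $C\eta_n$. So $G_n$ converges uniformly, together with its derivatives of order at most two in $(x,p)$, to a function $G$ of size $O(\delta)$ in this norm.

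The time-one maps $F_n$ of $\frac12p^2+G_n$ therefore converge in $C^1$ to the time-one map $f_0$ of $\frac12p^2+G$. All these maps are $O(\delta)$-close to $\varphi^1$ in $C^1$, and they equal $\varphi^1$ outside $\{0\le p\le1\}$. For small $\delta$ they are exact twist maps with uniform bounds. By (P1), the compact set $E=\bigcap E_n$ contains no rational number, and $|E|\ge1-4\delta$.

For $c\in E$ let $\Gamma_{n,c}=\Phi_n(\T\times\{c\}\times\{0\})$, regarded as a subset of $\T\times[0,1]$. By (P3) and (P4), it is an essential invariant curve of $F_n$ of class $c$ and rotation number $c$. By Birkhoff's theorem these curves are uniformly Lipschitz graphs. The image of $d\theta$ under $\Phi_n(\cdot,c,0)$ is an invariant probability measure on $\Gamma_{n,c}$. By (P5) it gives mass at most $2a_{n+1}$ to $R\times\R$.

Let $n_k\to\infty$ and let $c_k\to c$ in $E$. Along a subsequence, the graphs $\Gamma_{n_k,c_k}$ converge uniformly and their measures converge weakly. The limit graph is invariant under $f_0$, and has class $c$ and rotation number $c$. It is the only invariant curve with this irrational rotation number, and we call it $\Gamma_c$. The limit measure is invariant, so its support is the minimal set $M_c$. It gives no mass to the open set $R\times\R$. This proves (a) and (b).

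For (c), consider
\[
\Omega=\bigcap_{m\ge1}\ \overline{\bigcup_{n\ge m}\ \bigcup_{c\in E}\Gamma_{n,c}}\ \subset\ \T\times[0,1].
\]
By the previous paragraph, $\Omega=\bigcup_{c\in E}\Gamma_c$, so $\Omega$ is compact and invariant. Since $\Phi_n$ preserves area, each set $\bigcup_{c\in E}\Gamma_{n,c}$ has area $|E|$. Hence $\Omega$ has area at least $|E|$. By Poincar\'e's recurrence theorem almost every point of $\Omega$ is recurrent, and the recurrent points of $\Gamma_c$ lie in $M_c$. It remains to take $\delta$ small in terms of $\varepsilon$.
\end{proof}

\subsection{A flat piece of $\Sigma_+$ inside the common gap}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Fix $c\in E$. Let $v$ and $h$ be given by Lemma~\ref{lem:graph} for $f_0$ and $\Gamma_c$. Let $m_c$ be the invariant probability measure of $h$ on $\T$, and let $N_c$ be its support. Then $N_c$ is the projection of $M_c$, and $W=W'=0$ on $N_c$. Since $f_W(x,p)=f_0(x,p+W'(x))$, the two maps agree on $M_c$.

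Write $\alpha_0$ and $\alpha$ for the $\alpha$-functions of $S$ and $S+W$. Let $u$ be any solution at class $c$ for $S+W$. Let $\Sigma_+$ be its optimal forward map, and put $\phi=u-v$.

(a) If $(x,y)$ is calibrated for $u$, then
\begin{equation}\label{eq:up}
\phi(y)-\phi(x)\ge W(x)+\alpha(c)-\alpha_0(c).
\end{equation}
There are arbitrarily long chains of such pairs, and $\phi$ is bounded. Hence $\alpha(c)\le\alpha_0(c)$.

On the other hand, the pairs $(x,h(x))$ are calibrated for $v$, so
\begin{equation}\label{eq:down}
\phi(h(x))-\phi(x)\le W(x)+\alpha(c)-\alpha_0(c),
\end{equation}
with equality exactly when $(x,h(x))$ is calibrated for $u$. Integrating against $m_c$ gives $\alpha(c)\ge\alpha_0(c)$.

Thus $\alpha(c)=\alpha_0(c)$, and \eqref{eq:down} is an equality on $N_c$. So the orbits in $M_c$ are action-minimizing for $S+W$, and $\Sigma_+=h$ on $N_c$. Proposition~\ref{prop:DS}(a) now gives $\alpha'(c)=c$. The minimal set $M_c$ is a Cantor set, so it is a cantorus of $f_W$.

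(b) By the equality in \eqref{eq:down}, $\phi$ is $h$-invariant on $N_c$, and hence constant there. Suppose that $\Sing(u)$ is empty. By Proposition~\ref{prop:DS}(b), $\Sigma_+$ is then a homeomorphism and every pair $(x,\Sigma_+(x))$ is calibrated. Its rotation number is irrational and its minimal set is $N_c$. So each orbit accumulates on $N_c$ in both time directions.

By \eqref{eq:up}, $\phi$ is non-decreasing along each orbit. It has the same limit at both ends, so it is constant along the orbit. Then \eqref{eq:up} forces $W\equiv0$, a contradiction.

Thus $\Sing(u)$ is non-empty. It is forward invariant under $\Sigma_+$, which has no periodic point modulo $1$. So it is infinite modulo $1$.

(c) By (b) and Lemma~\ref{lem:graph}, no invariant graph of $f_W$ has class $c$. The set of classes of invariant graphs is closed, because these graphs are uniformly Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
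Take $f_0$ so close to $\varphi^1$ that $\partial_{11}S\le2$ and $\partial_{22}S\le2$. This is possible because $\partial_{11}S=\partial_xy/\partial_py$ and $\partial_{22}S=\partial_pp'/\partial_py$. Choose a smooth $W$ as in Theorem~\ref{thm:barrier} with $W''<-4$ on an open interval $R_0\subset R$. Put $f=f_W$. Statements (ii) and (iii) follow from Theorem~\ref{thm:barrier}(a) and Theorem~\ref{thm:denjoy}(c).

Let $c\in\R$ be arbitrary, and let $u$ be a solution at class $c$. The function $u(y)-y^2$ is an infimum of concave functions, so it is concave. For each $y$, the function
\[
x\longmapsto u(x)+S_c(x,y)+W(x)
\]
is therefore strictly concave on $R_0$, and has no minimum there. So no calibrated pair starts in $R_0$.

By Proposition~\ref{prop:DS}(b), every point of $R_0$ is interior to a non-degenerate fiber of $\Sigma_+$. Hence $\Sigma_+$ is constant on $R_0$, and its value there belongs to $\Sing(u)$. Every solution at every class thus has a singular point. By Lemma~\ref{lem:graph}, $f$ has no essential invariant curve.
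\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:well} and \ref{lem:lens}}\label{sec:appendix}

In both proofs we write down a family $U(x,t,c)$ which nearly solves a Hamilton--Jacobi equation. We subtract the residual from the Hamiltonian and apply Lemma~\ref{lem:HJ}.

To express the residual in the variables $(x,p,t)$, we invert $p=U_x(x,t,c)$. We use the following consequence of implicit differentiation. If the first and second derivatives of $U_x$ in $(x,c)$ are bounded by $M\ge2$, and $U_{xc}\ge1/M$, then the first and second derivatives of the inverse $c(x,p,t)$ in $(x,p)$ are bounded by $M^C$.

\begin{proof}[Proof of Lemma~\ref{lem:well}]
Put $L=1/\eta\le1/\mu$. For $A\in[0,1]$ and $|c|>\mu/4$, let $P(A,c)$ be the solution with the sign of $c$ of
\[
P^2-A\chi(P/L)=c^2 .
\]
The left side is even in $P$, and its derivative is at least $2P$ for $P>0$. So $P$ is well defined, smooth and odd in $c$. We have $|c|\le|P|\le\sqrt{1+c^2}$, and $P=c$ if $A=0$ or $|c|\ge2L$. Moreover,
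\[
P_c=\frac{c}{P-A\chi'(P/L)/(2L)}\in\Big[\frac\mu{10},\,1\Big].
\]
By implicit differentiation, $P-c$ and its derivatives of order at most three are bounded by $\mu^{-C}$.

For $N\ge2$ define
\begin{gather*}
w(x,s,c)=\int_0^x\big[P(\chi(y)\chi(s),c)-c\big]\,dy,\\
U(x,t,c)=cx-\tfrac12c^2t+\chi(x/N)\,w(x,t/N,c),\\
g^0(x,p,t)=-\tfrac12\chi(x)\chi(t/N)\chi(p/L).
\end{gather*}
Since $\chi(x/N)=1$ wherever $w_x\ne0$,
\[
U_x=P\big(\chi(x)\chi(t/N),c\big)+N^{-1}\chi'(x/N)\,w .
\]
Where $\chi'(x/N)\ne0$, we have $P=c$ and $g^0=0$. Hence the residual $r=U_t+\frac12U_x^2+g^0(x,U_x,t)$ equals
\[
r=N^{-1}\chi(x/N)\,\partial_sw+N^{-1}c\,\chi'(x/N)\,w+\tfrac12N^{-2}\chi'(x/N)^2w^2 .
\]
It vanishes unless $|x|,|t|\le2N$ and $|c|\le2L$. Together with its first and second derivatives in $(x,c)$, it is bounded by $\mu^{-C}/N$.

Let $N$ be a large fixed power of $1/\mu$. Then $U_x$ has the sign of $c$, and $U_{xc}\ge\mu/20$. So $c\mapsto U_x$ is injective on $\{|c|>\mu/4\}$, and the first and second derivatives of its inverse are bounded by $\mu^{-C}$, with $C$ independent of $N$. Define $g^1$ by
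\[
g^1(x,U_x(x,t,c),t)=\big(1-\chi(2c/\mu)\big)\,r(x,t,c),
\]
and by $g^1=0$ for the remaining values of $p$. The right side vanishes for $|c|\le\mu/2$, so $g^1$ is smooth. Also $\|g^1\|_1\le\mu^{-C}/N\le\eta^2$, once the power defining $N$ is large enough.

Put $g=g^0-g^1$. Then $U$ solves the equation of Lemma~\ref{lem:HJ} for $|c|\ge\mu$. For $|x|\le1$ we have $U(x,0,c)=P(1,c)x$. So $g$ defines a screen with profile $\psi=P(1,\cdot)$, which has the stated properties. It is supported in $\{|x|,|t|\le2N,\ |p|\le2L\}$, and
\[
|g_{pp}|\le C\eta^2,\qquad|g_{xp}|\le C\eta,\qquad|g_{xx}|\le C .
\]
After scaling with $a=1/\eta$ and $b=1$, the error is at most $C\eta^2\le\eta$ and the size is at most $\mu^{-C}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lens}]
Put $\ell=\log\lambda$. In this proof the constants $C$ do not depend on $C_1$, which is chosen last.

\textbf{Step 1. A compressing flow.} Fix a smooth even function $\chi_1\ge0$ of integral $1$, supported in $\{2<|x|<3\}$. Define
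\begin{gather*}
\kappa(t)=\int_\R\big(1-e^{-\ell\chi(t)\chi(x)}\big)dx,\qquad
\bar\rho(x,t)=e^{-\ell\chi(t)\chi(x)}+\kappa(t)\chi_1(x),\\
\bar\vartheta(x,t)=\int_0^x\bar\rho(y,t)\,dy,\qquad \bar w=-\bar\vartheta_t/\bar\rho .
\end{gather*}
Then $1/\lambda\le\bar\rho\le C$, and $\bar\vartheta=x$ if $|x|\ge3$ or $|t|\ge2$. The function $\bar w$ is odd in $x$ and vanishes at $t=0$.

We claim that $\bar w$ and its derivatives of order at most three are bounded by $\ell^C$. For $|x|\ge2$ this holds because $\bar\rho\ge1$ there. For $|x|\le2$,
\[
\bar w=\ell\chi'(t)\int_0^x\chi(y)\,e^{-\ell\chi(t)(\chi(y)-\chi(x))}\,dy .
\]
The exponent is non-positive because $|y|\le|x|$, and each differentiation costs a factor $O(\ell)$. This proves the claim.

Now slow down time. Put
\[
\rho(x,t)=\bar\rho(x,t/N),\qquad\vartheta(x,t)=\bar\vartheta(x,t/N),\qquad w(x,t)=N^{-1}\bar w(x,t/N),
\]
so that $\vartheta_t+w\rho=0$. Define
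\[
U^0(x,t)=\int_{-\infty}^xw(y,t)\,dy,\qquad V=-U^0_t-\tfrac12w^2 .
\]
As $w$ is odd in $x$, both functions are supported in $\{|x|\le3,\ |t|\le2N\}$. Choose $N=(\ell/\eta)^C$ so large that $|w|,|V|,|V_x|,|V_{xx}|\le\eta^2$. Put $g^0=V(x,t)\chi(8p)$. Then $\|g^0\|_1\le C\eta^2$.

\textbf{Step 2. The term of second order in $c$.} Let $Y(\cdot,t)$ be the inverse of $\vartheta(\cdot,t)$, so that $Y_t=w(Y,t)$. Put
\[
\Delta(\theta)=\int_0^{2N}\big[\rho(Y(\theta,t),t)^2-1\big]\,dt .
\]
Then $|\Delta|\le CN$, and $\Delta=0$ for $|\theta|\ge3$.

Choose a smooth even function $\omega\ge0$ supported in $\{2N<|t|<N/\eta^2\}$, with $\int_0^\infty\omega=1$ and $\omega\le C\eta^2/N$. Define $M(x,t)$ by
\[
M(Y(\theta,t),t)=\int_0^t\big[\rho(Y(\theta,s),s)^2-\Delta(\theta)\omega(s)\big]\,ds .
\]
The integrand is even in $s$. Hence $M=t$ if $|x|\ge3$ or $|t|\ge N/\eta^2$. Also $M(x,0)=0$. On the support of $\omega$ we have $\vartheta=x$, $\rho=1$ and $w=0$, so
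\[
M_t+wM_x=\rho^2-\Delta(x)\omega(t),\qquad|\Delta\omega|\le C\eta^2 .
\]
We have $N/\eta^2\le\lambda^C$ and $Y_\theta\le\lambda$. So all the $x$-derivatives of orders one to three of $\rho$, $\Delta$ and $M$ are bounded by $\lambda^C$.

\textbf{Step 3. The correction.} For $|c|\le3\tau$ put
\[
U=U^0+c\vartheta-\tfrac12c^2M,\qquad\text{so that}\qquad U_x=w+c\rho-\tfrac12c^2M_x .
\]
This function equals $cx-\frac12c^2t$ if $|x|\ge3$ or $|t|\ge N/\eta^2$. For $|x|\le1$ we have $U(x,0,c)=cx/\lambda$.

If $C_1$ is large, then $|U_x|\le\frac18$ and $\rho/2\le U_{xc}\le2\rho$. In particular, the inverse $c(x,p,t)$ has first and second derivatives bounded by $\lambda^C$. The residual $r=U_t+\frac12U_x^2+g^0(x,U_x,t)$ is
\[
r=\tfrac12c^2\Delta(x)\omega(t)-\tfrac12c^3\rho M_x+\tfrac18c^4M_x^2 .
\]
Define $g^1$ by $g^1(x,U_x(x,t,c),t)=\chi(c/\tau)\,r(x,t,c)$, and by $g^1=0$ for the remaining values of $p$. This function is smooth.

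After multiplication by $\chi(c/\tau)$, the last two terms of $r$ have first and second derivatives $O(\tau\lambda^C)$ in $(x,c)$. They therefore contribute $O(\tau\lambda^C)$ to $\|g^1\|_1$.

For the first term, the second derivative in $c$ of $\frac12c^2\chi(c/\tau)\Delta\omega$ is $O(\eta^2)$. All its other first and second derivatives in $(x,c)$ are $O(\tau\lambda^C)$. On the support of $\omega$ we have $p=c-\frac12c^2M_x$, so the inverse satisfies $|c_p|\le2$ and $|c_x|\le1$ there. By the chain rule, this term contributes $O(\eta^2+\tau\lambda^C)$.

Since $\lambda\ge1/\eta$, we can fix $C_1$ so large that $\tau\lambda^C\le\eta^2$. Then $g=g^0-g^1$ satisfies $\|g\|_1\le C\eta^2\le\eta$. It is supported in $\{|x|\le3,\ |p|\le\frac14,\ |t|\le N/\eta^2\}$, so its size is at most $(\ell/\eta)^C$.

The function $U$ solves the equation of Lemma~\ref{lem:HJ} for $|c|\le\tau$. This gives (S1) and (S2) there, with $\psi(c)=c/\lambda$. For $|c|\ge\frac12$ both properties hold trivially, with $\psi(c)=c$.
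\end{proof}

\end{document}
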